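\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{lemdef}[subsubsection]{Lemma-Definition}
\newtheorem{propdef}[subsubsection]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bB}{\bm B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
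\newcommand{\cS}{\mathcal S}
\newcommand{\tM}{\widetilde M}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\re}{Re}

\title[A short proof for twisted local $G$-WMCGs]{Twisted local $G$-wild
mapping class groups:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dou\c cot--Rembado--Yamakawa on the
admissible deformations of twisted irregular types/classes, for any connected
reductive group, and of its refinement for the classical Lie algebras.

The deepest part of that theorem identifies the quasigeneric local wild mapping
class groups with centralizers in braid groups, and was deduced from Bessis'
lift of Springer theory. We prove it directly, from the lattice property of
Artin groups of finite type and the fact that a periodic function with two sign
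changes has nonzero first Fourier coefficient. The classical refinement follows
by counting orbits of a group of roots of unity.

The same argument allows for interior twists, and shows that all the
deformation spaces are aspherical.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: main aim, general outline, main results, and layout}

\subsection{Main aim}

This text gives a short proof of the structure theorem of Dou\c cot, Rembado
and Yamakawa~\cite{DRY} for local wild mapping class groups (= WMCGs).

\subsubsection{}
Let $G$ be a connected reductive group over $\C$, with Lie algebra $\fg$,
Cartan subalgebra $\ft$, and Weyl group $W$. On an $r$-fold covering of a
punctured disc, the irregular part of a meromorphic $G$-connection is recorded
by an \emph{irregular type} $Q=\sum_{j=1}^sA_jw^{-j}$, with $A_j\in\ft$, or
more invariantly by its $W$-orbit $\Theta$, the \emph{irregular class}. Their
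admissible deformations~\cite{Boa,BY} form spaces $\bB_r(Q)$ and
$\bB_r(\Theta)$, defined in \S~\ref{sec:setup}. The fundamental groups
$\Gamma_r(Q)$ and $\overline\Gamma_r(\Theta)$ of these spaces are the
\emph{pure} and \emph{full} local WMCGs.

\subsubsection{}
The main theorem of~\cite{DRY} describes these spaces and groups for every $G$
(Thm.~\ref{thm:main} below). A second theorem lists the factors of $\bB_r(Q)$
when $\fg$ is classical (Thm.~\ref{thm:classical}). We prove both in full. A
third theorem of op.~cit.~encodes the classical examples by decorated fission
trees; we neither use nor reprove that encoding.

\subsection{General outline}

\subsubsection{}
Parts (1)--(3) of Thm.~\ref{thm:main} are elementary. As in~\cite{DRY}, the
tool is Steinberg's theorem on stabilizers, but we apply it once to the whole
irregular type, which removes the recursion on levels and the case
distinctions.

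The deep part is (4.c). For this,~\cite{DRY} quotes Bessis'
theorem~\cite[Thm.~12.4]{Bes15}, whose proof goes through dual braid monoids,
the Lyashko--Looijenga covering, and divided Garside categories. We replace all
of that with \S~\ref{sec:fixed}.

\subsubsection{}
Here is the idea. The statement comes down to the contractibility of a
fixed-point set in the universal covering $\tM$ of $\ft_{\reg}$. Rotate a point
of $\tM$, and record the chambers visited by its real part. This gives an
increasing step function with values in the braid group, ordered by prefixes.
That order is a lattice, so the space of all such step functions is contracted
by an explicit formula, which respects every symmetry. To come back, choose a
vector in each chamber and take the first Fourier coefficient of the resulting
$\ft$-valued function. Each root changes sign twice per turn, so this
coefficient is a regular vector, and it is joined to the starting point by a
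segment of regular vectors.

\subsubsection{}
Thm.~\ref{thm:classical} is obtained in~\cite[\S\S~11--17]{DRY} from relative
reflection groups, Lehrer--Springer theory, and fission trees. Here we observe
that a deformation amounts to an injective map from a finite subset of $\C$
into $\C$, commuting with a group of roots of unity, for each block of
coordinates. Only one block per level needs further attention, in type $D$.

\subsubsection{}
The factorization in Thm.~\ref{thm:main}~(1) has precursors
in~\cite{GKM,DRT}, and the twisted type-$A$ case is in~\cite{BDR}. The blocks
of \S~\ref{sec:classical} are the vertices of the fission trees of these
authors, without decorations. Part (4.b) is due to Springer~\cite{Spr},
Denef--Loeser~\cite{DL} and Lehrer~\cite{Leh}; we include a proof along
Springer's lines. Braid Springer theory originates in questions of
Brou\'e--Michel~\cite{BM}. It was established in~\cite{BDM} in type $A$, and
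in~\cite{Bes15,Gar} for complex reflection groups, which is more general than
the real case treated here.

Several ingredients of \S~\ref{sec:fixed} are borrowed. The space of step
functions is modelled on Bestvina's complex~\cite{Best} and on Bessis' Garside
nerve with its circle action~\cite{Bes06}, and the name `slicing' is
Bridgeland's~\cite{Bri}. Moving through a lattice by meets and joins with
translates is familiar from~\cite{Hae,HH}. Our existence statement for fixed
points is close to the theorem of Heng--Licata--Yacobi~\cite{HLY} on stability
conditions. The averaging step was suggested by He--Nie's gradient flow towards
eigenspaces~\cite{HN}, and its positivity is the simplest case of the
Sturm--Hurwitz theorem. What appears to be new is the use of this average to
compare $\tM$ with the lattice model, equivariantly for rotations.

\subsection{Main results}

Let $\Br=\pi_1(\ft_{\reg}/W)$ be the braid group of $\fg$, and $\tau\in\Br$ the
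full twist.

\begin{theo}[{\cite[\S~1.4, first theorem]{DRY}}; cf.~\S\S~\ref{sec:pure}--\ref{sec:braid}]
\label{thm:main}
Let $Q=\sum_{j=1}^sA_jw^{-j}$ be an $r$-Galois-closed irregular type, with
$A_s\neq0$ and irregular class $\Theta$. Then:
\begin{enumerate}
\item one has $\bB_r(Q)=\prod_{j=1}^s\bB_r(Q,j)\subseteq\ft^s$, where each
factor is a complex hyperplane complement in a vector subspace of $\ft$;
\item a subquotient $W_r(Q)$ of $W$ acts freely on $\bB_r(Q)$;
\item the subspace $\bB_r(\Theta)\subseteq\ft^s/W$ is the topological quotient
$\bB_r(Q)/W_r(Q)$;
\item and if $A_s$ is regular, writing $\zeta=e^{2\pi\ii s/r}$ and
$d=r/\gcd(r,s)$:
\begin{enumerate}
\item there is a regular element $g\in W$ of order $d$ such that
$W_r(Q)=Z_W(g)$;
\item the group $Z_W(g)$ acts on $\ker(g-\zeta)\subseteq\ft$ as a complex
reflection group, with regular part $\bB_r(Q,s)$;
\item the $d$-th roots of $\tau$ form one conjugacy class of $\Br$, and
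$\overline\Gamma_r(\Theta)$ is isomorphic to the centralizer of any of them,
i.e., to Bessis' lift of $Z_W(g)$.
\end{enumerate}
\end{enumerate}
In particular $\Gamma_r(Q)=\prod_j\pi_1\bigl(\bB_r(Q,j)\bigr)$, and there is an
exact sequence
\begin{equation}\label{eq:sequence}
1\longrightarrow\Gamma_r(Q)\longrightarrow\overline\Gamma_r(\Theta)
\longrightarrow W_r(Q)\longrightarrow1.
\end{equation}
\end{theo}

\subsubsection{}
For integers $\rho\geq1$ and $k,k'\geq0$, set
\begin{align*}
\cM(\rho,k)&=\{\lambda\in\C^k\mid\lambda_a^\rho\neq\lambda_b^\rho
   \text{ for }a\neq b\},\\
\cM^\sharp(\rho,k)&=\{\lambda\in\cM(\rho,k)\mid
   \lambda_1\cdots\lambda_k\neq0\},\\
\cM^{\sharp\sharp}(k,k')&=\{\lambda\in\cM(2,k+k')\mid
   \lambda_1\cdots\lambda_k\neq0\}.
\end{align*}

\begin{theo}[{\cite[\S~1.4, second theorem]{DRY}}; cf.~\S~\ref{sec:classical}]
\label{thm:classical}
Suppose that $\fg$ is simple, of classical type. Then $\bB_r(Q)$ is
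homeomorphic to a finite product of:
\begin{enumerate}
\item spaces of the form $\cM(1,k)$ or $\cM^\sharp(\rho,k)$;
\item and, only in type $D$, at most one further factor, of the form $\cM(2,k)$
or $\cM^{\sharp\sharp}(k,k')$.
\end{enumerate}
\end{theo}

\subsection{Interior twists}

Our proof of Thm.~\ref{thm:main} is written for a coset $\varphi W$, where
$\varphi$ is the twist in the interior of the curve. This takes no extra work,
and gives two further statements.

\begin{coro}[cf.~\S~\ref{sec:end}]\label{cor:twisted}
For any interior twist $\varphi$:
\begin{enumerate}
\item Thm.~\ref{thm:main} holds with $g\in\varphi W$, dropping the order of $g$
from \textup{(4.a)} and replacing \textup{(4.c)} with
$\overline\Gamma_r(\Theta)\simeq Z_{\Br}(\beta)$, where $\beta$ is a
$(2\pi s/r)$-periodic lift of $g$ (Def.~\ref{def:periodic});
\item the spaces $\bB_r(Q,j)$, $\bB_r(Q)$ and $\bB_r(\Theta)$ are aspherical,
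whether or not $A_s$ is regular.
\end{enumerate}
\end{coro}

The twisted analogue of (4.c) is left open in~\cite[\S~1.5]{DRY}; see
also~\cite{DM} and the conjectures recalled in~\cite[\S~1]{Ete}. Part (2)
answers the question at the end of~\cite[\S~1.3]{DRY}, which was settled there
for classical groups using~\cite{ADR}.

\subsection{Layout}

The definitions are in \S~\ref{sec:setup}, and \S\S~\ref{sec:pure}--\ref{sec:full}
prove Thm.~\ref{thm:main} up to (4.b). In \S~\ref{sec:fixed} we prove the
fixed-point theorem, and in \S~\ref{sec:braid} we deduce (4.c) and
Cor.~\ref{cor:twisted}. Finally \S~\ref{sec:classical}, which only depends on
\S~\ref{sec:pure}, proves Thm.~\ref{thm:classical}.

Besides covering-space theory and basic algebraic geometry, we use two textbook
theorems on reflection groups (\S~\ref{sec:background}) and the lattice
property (Thm.~\ref{thm:deligne}). No result of~\cite{DRY} or~\cite{Bes15} is
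used.

\subsection{Notations/conventions}

We write $\ii=\sqrt{-1}$ and $\zeta_r=e^{2\pi\ii/r}$, and $\mu_\rho$ is the
group of $\rho$-th roots of $1$. The roots $\Phi$ are real on the standard real
form $\ft_\R$ of $\ft$, and $\ft_{\reg}$ is the complement of their kernels.
All spaces carry the classical topology.

\section{Setup and main definitions}\label{sec:setup}

\subsection{Galois-closed irregular types/classes}

Fix integers $r,s\geq1$, and a finite-order element $\varphi\in\GL(\ft_\R)$
permuting the roots and the coroots. It normalizes $W$, so the elements of
$\varphi W$ have finite order. For Thmm.~\ref{thm:main}
and~\ref{thm:classical}, take $\varphi=1$.

Identify irregular types with tuples $Q=(A_1,\dots,A_s)\in\ft^s$, on which
$\GL(\ft)$ acts diagonally. The monodromy $w\mapsto\zeta_r^{-1}w$ acts by
$\sigma Q=(\zeta_rA_1,\dots,\zeta_r^sA_s)$, commuting with $\GL(\ft)$.

\begin{defi}
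A \emph{generator for} $Q$ is an element $g\in\varphi W$ such that
$gQ=\sigma Q$. If there is one, then $Q$ and its class $\Theta=WQ$ are
\emph{$r$-Galois-closed}.
\end{defi}

\subsection{Admissible deformations}

For $\alpha\in\Phi$, let $\nu_\alpha(Q)$ be the largest $j$ with
$\alpha(A_j)\neq0$, or $0$ if there is none. This is the pole order of
$\alpha(Q)$. Write $\nu(Q)=(\nu_\alpha(Q))_\alpha$.

\begin{defi}[{\cite[\S\S~2 and~19]{DRY}}]
Two $r$-Galois-closed irregular types satisfy $Q\sim Q'$ if $\nu(Q)=\nu(Q')$
and they have a common generator. Two classes satisfy $\Theta\sim\Theta'$ if
this holds for some pair of representatives. The deformation spaces are the
subspaces
\[
\bB_r(Q)=\{Q'\mid Q'\sim Q\}\subseteq\ft^s,\qquad
\bB_r(\Theta)=\{\Theta'\mid\Theta'\sim\Theta\}\subseteq\ft^s/W.
\]
\end{defi}

From now on we fix $Q$ with $A_s\neq0$, and a generator $g$ for it. We
abbreviate $\nu_\alpha=\nu_\alpha(Q)$ and $\bB=\bB_r(Q)$.

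\section{Pure setting}\label{sec:pure}

\subsection{The factorization}

Let $W_0\subseteq W$ be generated by the reflections in the roots with
$\nu_\alpha=0$.

\begin{propdef}\label{prop:pure}
For $1\leq j\leq s$, set
\begin{equation}\label{eq:factor}
\bB_r(Q,j)=\bigl\{A\in\ft\bigm|gA=\zeta_r^jA,\quad
\alpha(A)=0\text{ if }\nu_\alpha<j,\quad
\alpha(A)\neq0\text{ if }\nu_\alpha=j\bigr\}.
\end{equation}
Then:
\begin{enumerate}
\item every point of $\bB$ has stabilizer $W_0$ in $W$, and set of generators
$gW_0$;
\item and $\bB=\prod_j\bB_r(Q,j)$, each factor being a nonempty hyperplane
complement.
\end{enumerate}
\end{propdef}

\begin{proof}
Let $\nu(Q')=\nu(Q)$. The roots vanishing on all coefficients of $Q'$ are those
with $\nu_\alpha=0$, so the stabilizer of $Q'$ is $W_0$ by
Thm.~\ref{thm:steinberg}. Hence the generators for $Q'$, if any, form one left
coset of $W_0$. For $Q$ this coset is $gW_0$. This proves (1), and shows that
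\begin{equation}\label{eq:B}
\bB=\{Q'\mid\nu(Q')=\nu(Q),\ gQ'=\sigma Q'\}.
\end{equation}
Writing~\eqref{eq:B} coefficient by coefficient gives the product
of the sets~\eqref{eq:factor}. The equations in~\eqref{eq:factor} define a
vector subspace. Each inequality removes a hyperplane from it, because $A_j$
satisfies all the conditions.
\end{proof}

\section{Full/nonpure setting}\label{sec:full}

\subsection{General case}

By Prop.-Def.~\ref{prop:pure}~(1), the relation $\sim$ says that two types have
the same $\nu$ and the same set of generators. So it is an equivalence
relation. It is $W$-invariant, since $h\in W$ permutes the entries of $\nu$ and
conjugates the generators.

\begin{propdef}\label{prop:full}
Let $N=\{h\in W\mid h\bB=\bB\}$. Then:
\begin{enumerate}
\item the subgroup $W_0$ is normal in $N$, and $W_r(Q):=N/W_0$ acts freely on
$\bB$;
\item and the projection induces a homeomorphism
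$\bB/W_r(Q)\simeq\bB_r(\Theta)$.
\end{enumerate}
\end{propdef}

\begin{proof}
Part (1) holds because $W_0$ is the stabilizer of every point of $\bB$.

By $W$-invariance, $\bB_r(\Theta)$ is the image of $\bB$ in $\ft^s/W$. The
projection $\ft^s\to\ft^s/W$ is open, so $\bB_r(\Theta)=(W\bB)/W$ as a
topological space. Now $W\bB$ is the union of the finitely many equivalence
classes $h\bB$, for $h\in W/N$, and these are disjoint. It remains to see that
they are closed in $W\bB$, for then $(W\bB)/W=\bB/N$.

Let $Q'\in W\bB$ be a limit of points of $\bB$. Then $gQ'=\sigma Q'$, and
$\nu_\alpha(Q')\leq\nu_\alpha$ for all $\alpha$. But $\nu(Q')$ is a permutation
of $\nu(Q)$, so the two are equal, and $Q'\in\bB$ by~\eqref{eq:B}.
\end{proof}

Since $\bB$ is a connected manifold, $\bB\to\bB_r(\Theta)$ is a Galois
covering. This gives~\eqref{eq:sequence}.

\subsection{Quasigeneric case}\label{sec:quasigeneric}

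Suppose that $A_s$ is regular, and put $\zeta=\zeta_r^s$, $E=\ker(g-\zeta)$ and
$E_{\reg}=E\cap\ft_{\reg}$. Then $\nu_\alpha=s$ for all $\alpha$, so $W_0=1$
and $g$ is the only generator. Hence $h\in N$ if and only if $hgh^{-1}=g$,
i.e., $W_r(Q)=Z_W(g)$. If $\varphi=1$, then $g^n=1$ if and only if
$g^nA_s=A_s$, i.e., $\zeta^n=1$. So $g$ has order $d$, which proves (4.a).

By~\eqref{eq:factor} one has $\bB_r(Q,s)=E_{\reg}$, and the other factors are
vector spaces. Scaling them to zero is $Z_W(g)$-equivariant, whence
\begin{equation}\label{eq:retract}
\overline\Gamma_r(\Theta)\simeq\pi_1\bigl(E_{\reg}/Z_W(g)\bigr).
\end{equation}
Part (4.b) is now the first statement of the following:

\begin{lemm}\label{lem:springer}
Let $g\in\varphi W$, let $\zeta$ be a root of $1$, and suppose that
$E=\ker(g-\zeta)$ meets $\ft_{\reg}$. Then:
\begin{enumerate}
\item the group $Z_W(g)$ acts faithfully on $E$ as a reflection group, with
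regular part $E_{\reg}$;
\item and any $\zeta$-eigenvector of any element of $\varphi W$ is
$W$-conjugate to a vector of $E$.
\end{enumerate}
\end{lemm}

The proof is postponed to \S~\ref{sec:deferred}.

\section*{Interlude}

Of Thm.~\ref{thm:main}, only (4.c) remains. By~\eqref{eq:retract} we have to
find the universal covering of $E_{\reg}$, and we shall find it inside that of
$\ft_{\reg}$. The next section is independent of the previous ones.

\section{Fixed points in the universal covering}\label{sec:fixed}

\subsection{Main statement}

Let $\cA$ be a finite set of nonzero, pairwise nonproportional linear forms on
a real vector space $V_\R$. Assume that it is \emph{simplicial}: each chamber
is the product of an open simplicial cone and a vector space. Let
$M\subseteq V_\R\otimes\C$ be the complement of the complexified hyperplanes,
with universal covering $\tM\to M$, written $p\mapsto\bar p$. The rotations
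$v\mapsto e^{\ii t}v$ lift to a flow $(R_t)_{t\in\R}$ on $\tM$.

Fix a finite-order element $g\in\GL(V_\R)$ permuting the hyperplanes, a lift
$\beta\colon\tM\to\tM$ of $g$, and $t\in\R$. By uniqueness of path lifting,
$\beta$ commutes with the flow. Set
\[
F(\beta,t)=\{p\in\tM\mid\beta p=R_tp\}.
\]

\begin{theo}\label{thm:fixed}
\leavevmode
\begin{enumerate}
\item The space $F(\beta,t)$ is empty or contractible.
\item It is nonempty if $\beta^n=R_{nt}$ for some $n\geq1$ with $nt\in2\pi\Z$.
\end{enumerate}
\end{theo}

The proof occupies \S\S~\ref{sec:sheets}--\ref{sec:fixedproof}.

\subsection{The lattice of sheets}\label{sec:sheets}

For a chamber $C$, the set $\{v\mid\re v\in C\}$ is an open convex subset of
$M$. The components of its preimage in $\tM$ are the \emph{sheets over} $C$.
Let $\cL$ be the set of all sheets.

Let $C,C'$ be adjacent chambers, with common open facet $\Pi\subseteq\ker\alpha$,
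choosing the sign of $\alpha$ so that $\alpha>0$ on $C$. The set
\[
U=\{v\mid\re v\in C\cup\Pi\cup C',\ \alpha(v)\notin\ii\R_{\leq0}\}\subseteq M
\]
is star-shaped, so each of its lifts contains one sheet $X$ over $C$ and one
sheet $X'$ over $C'$. We then write $X\to X'$: the wall is crossed with
$\alpha(v)$ turning counterclockwise. Let $\leq$ be the reflexive and
transitive closure of $\to$. Lifts of real linear automorphisms of the
arrangement, such as $\beta$ and $R_\pi$, permute the sheets and preserve
$\leq$.

\begin{theo}[\cite{Bk,BS,Del}]\label{thm:deligne}
The relation $\leq$ makes $\cL$ into a lattice. For all $X,Y\in\cL$ there is an
integer $n$ such that $Y\leq R_\pi^nX$.
\end{theo}

\subsubsection{}
Thm.~\ref{thm:main} only needs the arrangement of $W$, where this is the
textbook statement about Artin groups of finite type. Namely, fix a sheet
$X_0$. By Brieskorn~\cite{Bk}, the deck group $\Br$ of $\tM\to M/W$ is the
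Artin group, with standard generators $\sigma_a$ given by $X_0\to\sigma_aX_0$.
The bijection $b\mapsto bX_0$ identifies $\Br$ with $\cL$, the prefix order
with $\leq$, and right multiplication by the Garside element $\Delta$ with
$R_\pi$. The prefix order is a lattice, and every element is a prefix of a
power of $\Delta$~\cite{BS,Del}.

The general simplicial case is only used for Cor.~\ref{cor:twisted}~(2). There
$\cL$ is the set of morphisms out of one object of Deligne's groupoid, and the
statement is its Garside property~\cite{Del} (cf.~\cite[Ex.~3.4]{Bes06}
and~\cite[\S~4]{HH}).

\subsubsection{}\label{sec:winding}
For $\alpha\in\cA$, choose a continuous determination of $\arg\alpha$ on $\tM$.
On a sheet $X$ it stays in an interval $(n\pi-\pi/2,n\pi+\pi/2)$, for an
integer $n=n_\alpha(X)$. A step $X\to X'$ raises $n_\alpha$ by one if it
crosses $\ker\alpha$, and leaves it unchanged otherwise. Thus:
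(i) the function $n_\alpha$ is nondecreasing on $\cL$;
(ii) one has $n_\alpha(R_\pi X)=n_\alpha(X)+1$;
and (iii) the sign of $\alpha$ on the chamber under $X$ is $(-1)^{n_\alpha(X)}$.

\subsection{Slicings}

A \emph{slicing} is a nondecreasing right-continuous step function
$x\colon\R\to\cL$, with locally finitely many jumps, such that
$x(\theta+\pi)=R_\pi x(\theta)$. Slicings form a metric space $\cS$, where
$\delta(x,y)$ is the Lebesgue measure of
$\{\theta\in[0,\pi)\mid x(\theta)\neq y(\theta)\}$. Since $R_\pi$ is a lattice
automorphism, $\cS$ is closed under pointwise meets and joins.

We use one letter $f$ for the following three homeomorphisms, of $\tM$, $M$ and
$\cS$ respectively:
\[
fp=\beta^{-1}R_tp,\qquad fv=e^{\ii t}g^{-1}v,\qquad
(fx)(\theta)=\beta^{-1}x(\theta+t).
\]
The first lifts the second, and its fixed-point set is $F(\beta,t)$. The third
preserves meets and joins.

\begin{lemdef}\label{lem:iota}
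For $p\in\tM$, the point $R_\theta p$ lies in a sheet $\iota_p(\theta)$ except
for finitely many $\theta$ modulo $\pi$. Extend $\iota_p$ by right-continuity.
Then $p\mapsto\iota_p$ is a continuous map $\iota\colon\tM\to\cS$, commuting
with $f$.
\end{lemdef}

\begin{proof}
The exceptional angles are the zeros of $\re\alpha(e^{\ii\theta}\bar p)$, for
$\alpha\in\cA$. Let $\theta_1<\theta_2$ be nonexceptional. Sheets are open, so
we may perturb $p$, without changing $\iota_p(\theta_1)$ or
$\iota_p(\theta_2)$, until the numbers $\alpha(\bar p)$ have distinct arguments
modulo $\pi$. Then $\re(e^{\ii\theta}\bar p)$ crosses the walls one at a time,
and each $\alpha(e^{\ii\theta}\bar p)$ turns counterclockwise. So every jump is
a step $\to$, and $\iota_p(\theta_1)\leq\iota_p(\theta_2)$. The identities
$\iota_p(\theta+\pi)=R_\pi\iota_p(\theta)$ and $\iota_{fp}=f\iota_p$ follow
from the definition.

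If $p_n\to p$ and $\theta$ is nonexceptional for $p$, then
$\iota_{p_n}(\theta)=\iota_p(\theta)$ for large $n$, again because sheets are
open. Hence $\delta(\iota_{p_n},\iota_p)\to0$ by dominated convergence.
\end{proof}

\begin{lemm}\label{lem:contraction}
The space $\cS$ is contractible. So is the fixed-point set $\cS^f$, if it is
nonempty.
\end{lemm}

\begin{proof}
Fix $y\in\cS$. For $0\leq u<\infty$, define a slicing by
\begin{equation}\label{eq:contraction}
(H_ux)(\theta)=\bigl(x(\theta)\wedge y(\theta+u)\bigr)\vee y(\theta-u),
\end{equation}
and let $H_\infty x=x$. Then $H_0x=y$. If $fy=y$, then $H_u$ commutes with $f$,
so it preserves $\cS^f$. We check that $H$ is continuous on
$[0,\infty]\times\cS$.

If $y$ has $m$ jumps in $[0,\pi)$, then
$\delta(H_ux,H_{u'}x')\leq\delta(x,x')+2m|u-u'|$ for finite $u,u'$. For
continuity at $(\infty,x)$, use Thm.~\ref{thm:deligne} to choose $n\geq0$ with
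$y(-n\pi)\leq x(0)$ and $x(\pi)\leq y(n\pi)$. If $\delta(x,x')<\pi$, then $x'$
agrees with $x$ at some point of $[0,\pi)$, whence
\[
y(-n\pi-\pi)\leq x'(\theta)\leq y(n\pi+\pi),\qquad\theta\in[0,\pi).
\]
So for $u\geq(n+2)\pi$ one has $y(\theta-u)\leq x'(\theta)\leq y(\theta+u)$,
and $H_ux'=x'$.
\end{proof}

\subsection{The first Fourier coefficient}

Choose a $g$-invariant Euclidean norm on $V_\R$. For a sheet $X$ over $C$, let
$\kappa(X)\in C$ be the centroid of the intersection of $C$ with the unit ball.
Then $\kappa(\beta X)=g\kappa(X)$, and $\kappa\circ x$ is $2\pi$-periodic for
any slicing $x$. Define
\begin{equation}\label{eq:fourier}
\psi(x)=\int_0^{2\pi}e^{-\ii\theta}\,\kappa\bigl(x(\theta)\bigr)\,d\theta
\ \in V_\R\otimes\C .
\end{equation}
This map is Lipschitz, and a change of variable gives $\psi(fx)=f\psi(x)$.

\begin{lemm}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item One has $\psi(x)\in M$ for all $x\in\cS$.
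\item For all $p\in\tM$, the segment from $\bar p$ to $\psi(\iota_p)$ lies in
$M$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $\alpha\in\cA$. By \S~\ref{sec:winding}, the integer $n_\alpha(x(\theta))$
is nondecreasing in $\theta$, and grows by one over every interval of length
$\pi$. So it jumps along a single class modulo $\pi$. Therefore
$\alpha(\kappa(x(\theta)))$ has the sign of $\cos(\theta+c)$ almost everywhere,
for some $c\in\R$, and
\[
\re\bigl(e^{-\ii c}\alpha(\psi(x))\bigr)
=\int_0^{2\pi}\alpha\bigl(\kappa(x(\theta))\bigr)\cos(\theta+c)\,d\theta>0 .
\]
This proves (1). If $x=\iota_p$, the sign in question is that of
$\re\alpha(e^{\ii\theta}\bar p)$, so we can take $c=\arg\alpha(\bar p)$. Then
$\re(e^{-\ii c}\alpha)$ is positive at both ends of the segment, which proves
(2).
\end{proof}

\subsection{Proof of Thm.~\ref{thm:fixed}}\label{sec:fixedproof}

Recall that homotopies from any space lift along coverings, and that two lifts
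of a map from a connected space are equal if they agree at one
point~\cite[Propp.~1.30 and~1.34]{Hat}.

By Lem.~\ref{lem:fourier}~(2), the homotopy
$(1-u)\bar p+u\,\psi(\iota_p)$, for $u\in[0,1]$, stays in $M$. Lift it to a
homotopy $h_u\colon\tM\to\tM$ with $h_0=\mathrm{id}$. It commutes with $f$, as
$h_u(fp)$ and $fh_u(p)$ lift the same path from the same point.

Since $\cS$ is contractible, $\psi$ lifts to a map $\Psi\colon\cS\to\tM$. Both
$\Psi\iota$ and $h_1$ lift $\psi\iota$, so after composing $\Psi$ with a deck
transformation we have $\Psi\iota=h_1$. Then $\Psi f$ and $f\Psi$ lift the same
map and agree on $\iota(\tM)$, so they are equal. Passing to fixed points gives
maps
\[
F(\beta,t)\xrightarrow{\ \iota\ }\cS^f\xrightarrow{\ \Psi\ }F(\beta,t),
\]
whose composite is homotopic to the identity through the maps $h_u$.

If $F(\beta,t)$ is nonempty, then $\cS^f$ is contractible by
Lem.~\ref{lem:contraction}. So the identity of $F(\beta,t)$ is null-homotopic,
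which proves (1). Under the hypothesis of (2), any slicing satisfies
$x(\theta+nt)=R_{nt}x(\theta)=\beta^nx(\theta)$, i.e., $f^nx=x$. Hence
$x\vee fx\vee\dots\vee f^{n-1}x$ lies in $\cS^f$, and $\Psi$ maps it into
$F(\beta,t)$.\qed

\begin{coro}\label{cor:cover}
Let $M(g,t)=\{v\in M\mid gv=e^{\ii t}v\}$. Then:
\begin{enumerate}
\item if $F(\beta,t)$ is nonempty, it is a universal covering of $M(g,t)$;
\item and if $M(g,t)$ is nonempty, then $F(\beta,t)$ is nonempty for some lift
$\beta$ of $g$, so that $M(g,t)$ is aspherical.
\end{enumerate}
\end{coro}

\begin{proof}
The space $F(\beta,t)$ lies over $M(g,t)$, which is a hyperplane complement in
an eigenspace, hence a connected manifold. If $p$ moves along a path in the
preimage of $M(g,t)$, then $\beta p$ and $R_tp$ lift the same path. So
$F(\beta,t)$ is a union of components of that preimage, and (1) follows from
its contractibility. For (2), take $p$ over $M(g,t)$. Then $R_tp$ lies over
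$g\bar p$, so some lift of $g$ maps $p$ to $R_tp$.
\end{proof}

\section{Braid Springer theory and local WMCGs}\label{sec:braid}

\subsection{Periodic braids}

Take $M=\ft_{\reg}$. The group $\Br$ consists of the lifts to $\tM$ of the
elements of $W$. It acts freely, and the full twist is the central element
$\tau=R_{2\pi}$. The lifts of the elements of $\varphi W$ form one coset of
$\Br$, stable under conjugation by $\Br$.

\begin{defi}\label{def:periodic}
Let $t\in2\pi\Q$. A lift $\beta$ of an element of $\varphi W$ is
\emph{$t$-periodic} if $\beta^n=\tau^{nt/2\pi}$ for some $n\geq1$ with
$nt\in2\pi\Z$.
\end{defi}

\begin{prop}\label{prop:braid}
Let $g\in\varphi W$ and $t\in2\pi\Q$, and suppose that $E=\ker(g-e^{\ii t})$
meets $\ft_{\reg}$. Then:
\begin{enumerate}
\item the element $g$ has a lift $\beta$ with $\beta^n=\tau^{nt/2\pi}$ whenever
$g^n=1$ and $nt\in2\pi\Z$;
\item every $t$-periodic element is conjugate to $\beta$ under $\Br$;
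\item and the natural map $E_{\reg}/Z_W(g)\to\ft_{\reg}/W$ induces an
isomorphism
\[
\pi_1\bigl(E_{\reg}/Z_W(g)\bigr)\simeq Z_{\Br}(\beta).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Cor.~\ref{cor:cover}, choose $\beta$ so that $F=F(\beta,t)$ is a universal
covering of $E_{\reg}$. For $n$ as in (1), the elements $\beta^n$ and $R_{nt}$
of $\Br$ agree on $F$, so they are equal.

For the other parts, let $\beta'$ lift an element of $\varphi W$, and let
$b\in\Br$. Then
\begin{equation}\label{eq:conj}
p\in F(\beta',t)\ \text{ and }\ bp\in F\quad\Longrightarrow\quad
b\beta'b^{-1}=\beta ,
\end{equation}
because both sides map $bp$ to $R_tbp$ and differ by an element of $\Br$.

If $\beta'$ is $t$-periodic, Thm.~\ref{thm:fixed}~(2) provides
$p\in F(\beta',t)$. By Lem.~\ref{lem:springer}~(2), a $W$-conjugate of $\bar p$
lies in $E_{\reg}$, which is the image of $F$. So $bp\in F$ for some
$b\in\Br$, and~\eqref{eq:conj} gives (2).

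Finally, $F$ is also a universal covering of $E_{\reg}/Z_W(g)$. The group
$Z_{\Br}(\beta)$ preserves $F$ and maps into $Z_W(g)$, so it acts freely by
deck transformations of this covering. Two points of one fibre differ by some
$b\in\Br$, and $b$ centralizes $\beta$ by~\eqref{eq:conj} with $\beta'=\beta$.
So $Z_{\Br}(\beta)$ is the whole deck group, which proves (3).
\end{proof}

\subsection{End of the proofs}\label{sec:end}

\begin{proof}[Proof of Thm.~\ref{thm:main}~(4.c)]
Keep the notation of \S~\ref{sec:quasigeneric}, with $\varphi=1$. Choose $u$
prime to $d$ such that $\zeta^u=e^{2\pi\ii/d}$. Since $g$ has order $d$, one
has $Z_W(g^u)=Z_W(g)$ and $\ker(g^u-e^{2\pi\ii/d})=E$. Apply
Prop.~\ref{prop:braid} to $g^u$ and $t=2\pi/d$. It gives $\beta$ with
$\beta^d=\tau$. Any other $d$-th root of $\tau$ is $t$-periodic, hence
conjugate to $\beta$. Finally $\overline\Gamma_r(\Theta)\simeq Z_{\Br}(\beta)$
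by~\eqref{eq:retract}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:twisted}]
For (1), note that \S\S~\ref{sec:pure}--\ref{sec:full} allow any $\varphi$, and
combine~\eqref{eq:retract} with Prop.~\ref{prop:braid} for $t=2\pi s/r$.

For (2), fix $j$. The roots with $\nu_\alpha\leq j$ are those vanishing on
$A_{j+1},\dots,A_s$, so they form a root system. The roots with $\nu_\alpha<j$
cut out a flat $V_\R\subseteq\ft_\R$ of its arrangement, on which those with
$\nu_\alpha=j$ define the restricted arrangement. The chambers of the latter
are faces of Weyl chambers, so it is simplicial. Moreover $g$ preserves it,
since $\nu(gQ)=\nu(\sigma Q)=\nu(Q)$. By~\eqref{eq:factor}, the factor
$\bB_r(Q,j)$ is the space $M(g,2\pi j/r)$ for this arrangement, which is
aspherical by Cor.~\ref{cor:cover}. So are the product $\bB$ and its free
quotient $\bB_r(\Theta)$.
\end{proof}

\section{Pure classical types}\label{sec:classical}

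\subsection{Blocks}

Take $\varphi=1$. Let $I=\{1,\dots,m\}$ for $\mathfrak{gl}_m$, and
$I=\{\pm1,\dots,\pm m\}$ in types $B$, $C$, $D$. Then $\ft$ is the space of
functions $A\colon I\to\C$, required to be odd outside type $A$, and $W$
permutes $I$. Call two distinct indices $a,b$ a \emph{root pair}, unless the
type is $D$ and $b=-a$. The root hyperplanes are the sets $\{A(a)=A(b)\}$, for
root pairs.

Let $K=\Z\times\{1\}$ in type $A$, and $K=\Z\times\{\pm1\}$ otherwise. Let
$(n,\epsilon)\in K$ act on $I$ by $a\mapsto\epsilon g^{-n}(a)$. Fix a level
$j$, and consider the character $\chi(n,\epsilon)=\epsilon\zeta_r^{jn}$. A
function $A\colon I\to\C$ lies in $\ft$ and satisfies $gA=\zeta_r^jA$ exactly
when it is \emph{equivariant}, i.e., $A(\eta a)=\chi(\eta)A(a)$ for $\eta\in K$.

\subsubsection{}
The \emph{$j$-blocks} are the fibres of the map
$a\mapsto(A_{j+1}(a),\dots,A_s(a))$, and $K$ permutes them.
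By~\eqref{eq:factor}, the factor $\bB_r(Q,j)$ consists of the equivariant
functions $A$ such that
\begin{equation}\label{eq:coincidence}
A(a)=A(b)\iff A_j(a)=A_j(b)
\end{equation}
for every root pair contained in a $j$-block. An equivariant function is freely
determined by its restriction to one block $J$ in each $K$-orbit, this
restriction being equivariant for the stabilizer $K_J$. Moreover
\eqref{eq:coincidence} holds on $\eta J$ if it holds on $J$. Hence
\begin{equation}\label{eq:blocks}
\bB_r(Q,j)=\prod_J\bB_J ,
\end{equation}
where $\bB_J$ is the space of $K_J$-equivariant functions on $J$
satisfying~\eqref{eq:coincidence} for root pairs. Write $c=A_j|_J\in\bB_J$ and
$\chi(K_J)=\mu_\rho$.

\begin{lemm}\label{lem:allpairs}
Suppose that every $A\in\bB_J$ satisfies~\eqref{eq:coincidence} for all
$a,b\in J$. Then, for some $k\geq0$, one has $\bB_J\simeq\cM(1,k)$ if $\rho=1$,
and $\bB_J\simeq\cM^\sharp(\rho,k)$ if $\rho>1$.
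\end{lemm}

\begin{proof}
The elements of $\bB_J$ are the composites $\lambda\circ c$, where
$\lambda\colon c(J)\to\C$ is injective and commutes with $\mu_\rho$. If
$\rho=1$ these maps form $\cM(1,k)$, with $k=|c(J)|$. If $\rho>1$ then
$\lambda$ must fix $0$, if $0\in c(J)$. It is determined by its values on
representatives of the $k$ free orbits in $c(J)\setminus\{0\}$. It is injective
if and only if these values are nonzero and have distinct $\rho$-th powers.
\end{proof}

\subsection{The zero block in type $D$}

The hypothesis of Lem.~\ref{lem:allpairs} is automatic unless the type is $D$
and $J$ contains a pair $\pm a$. In that case $J$ is the \emph{zero block}, on
which $A_{j+1},\dots,A_s$ vanish. Then $K_J=K$ and $\rho$ is even, and the
missing instances of~\eqref{eq:coincidence} read
\begin{equation}\label{eq:missing}
A(a)=0\iff c(a)=0,\qquad a\in J.
\end{equation}

\begin{lemm}\label{lem:D}
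For the zero block, either~\eqref{eq:missing} holds on all of $\bB_J$, or one
has $|c^{-1}(0)|\leq2$ and $\bB_J\simeq\cM^{\sharp\sharp}(k,k')$ for some
$k,k'\geq0$.
\end{lemm}

\begin{proof}
If all elements of $\bB_J$ vanish at some index $a_0$,
then~\eqref{eq:missing} holds at $\pm a_0$, and elsewhere it follows from the
root pairs $a,a_0$. So assume that there is no such index. This has two
consequences:
\begin{enumerate}
\item[(i)] One has $|c^{-1}(0)|\leq2$. Indeed, if $c(a)=c(b)=0$ with
$b\neq\pm a$, then $A(b)=A(a)=A(-b)$, so every $A$ vanishes at $b$.
\item[(ii)] If $\eta a=\epsilon a$, with $\eta\in K$, $a\in J$ and
$\epsilon=\pm1$, then $\chi(\eta)=\epsilon$. Indeed, every $A$ satisfies
$\chi(\eta)A(a)=\epsilon A(a)$.
\end{enumerate}

Suppose that $\rho>2$, and choose $\eta$ with $\chi(\eta)\neq\pm1$. By (ii),
the indices $a,\eta a$ always form a root pair. For this
pair,~\eqref{eq:coincidence} is~\eqref{eq:missing}.

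Suppose that $\rho=2$. For $\eta\in\ker\chi$ one has $c(\eta a)=c(a)$, and
$\eta a\neq-a$ by (ii). So any odd function satisfying~\eqref{eq:coincidence}
for root pairs is invariant under $\ker\chi$, hence equivariant. Now partition
$J$ into the nonzero fibres of $c$ and the singletons contained in $c^{-1}(0)$.
The parts come in opposite pairs $\pm P$, and an element of $\bB_J$ has one
value $\pm\lambda_P$ on each. By (i), condition~\eqref{eq:coincidence} between
different pairs says that $\lambda_P\neq\pm\lambda_{P'}$. Between $P$ and $-P$
there is a root pair exactly when $|P|\geq2$, and it says that
$\lambda_P\neq0$. So $\bB_J\simeq\cM^{\sharp\sharp}(k,k')$, where $k$ and $k'$
count the pairs with $|P|\geq2$ and $|P|=1$ respectively.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:classical}}

For $\mathfrak{gl}_m$ and in types $B$ and $C$, combine
Prop.-Def.~\ref{prop:pure}, \eqref{eq:blocks} and Lem.~\ref{lem:allpairs}.

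In type $D$, consider the highest level $j$, if any, where
Lem.~\ref{lem:allpairs} does not apply to the zero block. By Lem.~\ref{lem:D}
that block contributes $\cM^{\sharp\sharp}(k,k')$, which is $\cM(2,k')$ if
$k=0$ and $\cM^\sharp(2,k)$ if $k'=0$. The zero blocks of all lower levels lie
in $c^{-1}(0)$, so they have at most two elements. Each of them contributes a
point or a line $\cM(1,1)$.

Finally, compare $\mathfrak{sl}_m$ with $\mathfrak{gl}_m$. If $\zeta_r^j\neq1$,
equivariant functions are traceless, so the $j$-th factors agree. If
$\zeta_r^j=1$, all the $\bB_J$ have the form $\cM(1,k)$, and the factor for
$\mathfrak{sl}_m$ is the quotient of their product by the constant functions.
Normalizing one coordinate to zero replaces one $\cM(1,k)$ with
$\cM^\sharp(1,k-1)$.\qed

\appendix

\section{Background and a deferred proof}

\subsection{Reflection groups}\label{sec:background}

Let $H\subseteq\GL(V)$ be a finite group, with $V$ a complex vector space. See
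\cite{LT} for the following two theorems.

\begin{theo}[Steinberg]\label{thm:steinberg}
If $H$ is generated by reflections, the pointwise stabilizer of any subset of
$V$ is generated by the reflections of $H$ which fix it. In particular, the
regular vectors are those with trivial stabilizer.
\end{theo}

\begin{theo}[Chevalley--Shephard--Todd]\label{thm:cst}
The ring $\C[V]^H$ is a polynomial ring if and only if $H$ is generated by
reflections.
\end{theo}

\subsection{Proof of Lem.~\ref{lem:springer}}\label{sec:deferred}

Write $Z=Z_W(g)$. The finite-order map $\zeta^{-1}g$ normalizes $W$, so we can
choose basic invariants of $W$ which are eigenvectors for it. They define a
finite map $q\colon\ft\to\ft/W\simeq\C^m$, equivariant for a linear action of
$\zeta^{-1}g$ on $\C^m$. Let $E'\subseteq\C^m$ be the fixed subspace. At a
point of $E_{\reg}$ the differential of $q$ is an equivariant isomorphism, so
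$\dim E=\dim E'$. As $q$ is finite, $q(E)=E'$. If $g'v=\zeta v$ with
$g'\in\varphi W$, then $\zeta^{-1}gv\in Wv$, so $q(v)\in E'=q(E)$. This proves
(2).

The group $Z$ preserves $E$, and acts freely on $E_{\reg}$. If $v$ and $hv$ lie
in $E_{\reg}$, with $h\in W$, then $h^{-1}gh$ and $g$ agree on $v$ and lie in
$\varphi W$, so $h\in Z$. Hence $E/Z\to E'$ is finite and birational. It is an
isomorphism since $E'$ is normal, and $Z$ is a reflection group by
Thm.~\ref{thm:cst}.

It remains to show that a vector $v\in E$ with trivial stabilizer in $Z$ has
trivial stabilizer $W_v$ in $W$. Since $E/Z\simeq E'$, the differential $dq_v$
is injective on $E$. Write $\ft=\ft^{W_v}\oplus U$, where $U$ is the sum of the
nontrivial isotypic components for $W_v$. The element $g$ normalizes $W_v$, so
it preserves both summands, and $E=(E\cap\ft^{W_v})\oplus(E\cap U)$. But $dq_v$
is $W_v$-invariant, so it vanishes on $U$. Thus $E\subseteq\ft^{W_v}$. Since
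$E$ contains a regular vector, $W_v=1$.\qed

\end{document}
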